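# The exact $L^p$ norm of Gundy–Varopoulos transforms with potentials, and the vector Riesz transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Baudoin and Chen bounded the Gundy–Varopoulos transforms $T_j$ of a Schrödinger operator by $\frac32(p^*-1)$. We compute the norm exactly. The transform in the direction of a vector field $X$ has norm $\frac12\cot(\frac{\pi}{2p^*})\|X\|_\infty$, on every manifold and every vector bundle with a metric connection, and for every nonpositive matrix potential. We then show that the cotangent constant does not extend to the vector $(T_1,\dots,T_d)$: for all $n\ge2$ and $p\ne2$, the vector Riesz transform on $\mathbb R^n$ has strictly larger $L^p$ norm than the Hilbert transform. Finally, we remove the factor $6$ from their estimate for Riesz transforms on vector bundles.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$, $p^*=\max(p,q)$, and
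$$K_p=\cot\frac{\pi}{2p^*}.$$
By Pichorides [P], $K_p$ is the norm of the Hilbert transform on $L^p(\mathbb R)$ and of the conjugate function on $L^p(\mathbb T)$.

### Setting

Let $M$ be a smooth manifold with a smooth positive measure $\mu$, and let $X_1,\dots,X_d$ be locally Lipschitz vector fields. Let $E$ be a Euclidean vector bundle of rank $N\ge1$ with a metric connection $\nabla$, and put $\nabla_j=\nabla_{X_j}$. Hermitian bundles are regarded as real bundles. Let $V=-W$, where $W$ is a locally integrable field of nonnegative symmetric endomorphisms of $E$.

The form
$$\mathcal E(u,v)=\int_M\Big(\sum_j\langle\nabla_ju,\nabla_jv\rangle+\langle Wu,v\rangle\Big)d\mu,\qquad u,v\in C_c^\infty(E),$$
is closable, because $\nabla_j$ and $W^{1/2}$ are. Let $\mathcal D$ be the domain of its closure and $L=-\sum\nabla_j^*\nabla_j+V$ the associated self-adjoint (Friedrichs) operator. Put $A=\sqrt{-L}$ and $P_y=e^{-yA}$. Then $\operatorname{Dom}A=\mathcal D$ and $\|Au\|_2^2=\mathcal E(u,u)$.

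For $X=\sum b_jX_j$ with $b:M\to\mathbb R^d$ bounded and measurable, define
$$|X|(x)=\min\Big\{|c|:\ c\in\mathbb R^d,\ \sum c_jX_j(x)=X(x)\Big\},\qquad \|X\|_\infty=\operatorname{ess\,sup}|X|.$$
The minimizer is the orthogonal projection of $b(x)$ onto $\{(\xi(X_j(x)))_j:\xi\in T_x^*M\}$. It is measurable in $x$, and we always take $b$ to be this minimizer.

Every Riemannian manifold fits this setting, with $|X|$ the Riemannian length. Indeed, embed it isometrically in $\mathbb R^d$ and let $X_j$ be the tangential parts of the coordinate fields.

The Gundy–Varopoulos transform $T_X=\int_0^\infty yP_y(A\nabla_X-\nabla_X^*A)P_y\,dy$ is defined by
$$\langle T_Xf,g\rangle=\int_0^\infty\big(\langle\nabla_XP_yf,AP_yg\rangle-\langle AP_yf,\nabla_XP_yg\rangle\big)\,y\,dy. \tag{1}$$
It is bounded and skew-adjoint on $L^2$, since $\|\nabla_Xu\|_2\le\|X\|_\infty\|Au\|_2$ and $\int_0^\infty\|AP_yf\|_2^2\,y\,dy\le\frac14\|f\|_2^2$. Write $T_j=T_{X_j}$. For the Laplacian on $\mathbb R^n$ we have $T_j=\frac12R_j$, where $R=(R_1,\dots,R_n)=\nabla(-\Delta)^{-1/2}$.

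### Previous results

The main theorem of Bañuelos, Baudoin and Chen [BBC, Theorem 1.1] concerns scalar functions and smooth $V\le0$. Under non-explosion and regularity assumptions, it states that
$$\|T_j\|_p\le\tfrac32(p^*-1),\qquad\text{and}\qquad \|T_j\|_p\le\tfrac12K_p\quad\text{if }V\equiv0.$$
For a first order operator $d_a$ on a bundle that commutes with $L$ and satisfies $|d_au|^2\le C\sum|\nabla_ju|^2$, they give the bound $\|d_aA^{-1}\|_p\le6C(p^*-1)$ [BBC, Theorem 3.1]. The factors $\frac32$ and $6$ reappear in the sequel [BBCS]. I know of no later improvement of the bound for $T_j$ with a potential.

On $\mathbb R^n$ one has $\|R_j\|_p=K_p$ [IM, BW]. Let $\|R\|_p$ be the norm of the whole vector, from $L^p(\mathbb R^n;\mathbb R)$ to $L^p(\mathbb R^n;\mathbb R^n)$. Finding it is the long-standing problem of the sharp constant in Stein's inequality; see [B10, B26]. The natural candidate is the evident lower bound $K_p$. It is correct for $p=2$, and Bañuelos [B26] proved that it is asymptotically correct as $p\to\infty$.

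### New results

**Theorem 1.** *In the setting above, for every $1<p<\infty$,*
$$\|T_X\|_{L^p(E)\to L^p(E)}=\frac12\cot\Big(\frac{\pi}{2p^*}\Big)\|X\|_\infty .$$
*In particular $\|T_j\|_p\le\frac12K_p$ for every $V\le0$, with equality if $X_1,\dots,X_d$ are linearly independent at some point.*

Thus the norm does not depend on the potential, the connection or the rank. The bound of [BBC] is lowered by a factor that is at least $3$ and tends to $3\pi/2$ as $p^*\to\infty$. No completeness, non-explosion or smoothness of $V$ is needed.

The next theorem shows that this bound fails for the vector $(T_1,\dots,T_d)$, already in the plane with $V=0$.

**Theorem 2.** *For every $n\ge2$ and every $p\in(1,\infty)\setminus\{2\}$,*
$$\|R\|_p>\cot\frac{\pi}{2p^*}.$$
*For $1<p<2$, moreover, $\|R\|_p\ge1/a_p$, where $a_p$ is the positive zero of the parabolic cylinder function $D_p$. Consequently*
$$\liminf_{p\downarrow1}\ \|R\|_p/K_p\ \ge\ \sqrt{\pi/2}.$$

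We do not determine $\|R\|_p$, and for $p>2$ we do not quantify the gap.

For the last result, let $Du=a_0u+\sum a_j\nabla_ju$, where the $a_j$ are measurable bundle maps from $E$ to a Euclidean bundle $E'$. Assume that
$$\|Du\|_2\le\kappa\|Au\|_2\qquad(u\in\mathcal D).\tag{2}$$
We write $DA^{-1}$ for the map $Au\mapsto Du$, extended by continuity, and by zero on $\ker A$.

**Theorem 3.** *Under (2), $\|DA^{-1}\|_p\le\kappa(p^*-1)$ for $1<p\le2$. The same bound holds for $p>2$ if $E'=E$, the $a_j$ are smooth, and $DP_y=P_yD$ on $\mathcal D$.*

This commutation is the one used in the proof in [BBC], and there $\kappa\le\sqrt C$. So $6C$ is replaced by $\sqrt C$. On complete manifolds we obtain the constant $p^*-1$ for the Dirac operator under nonnegative scalar curvature, and for $d+d^*$ under nonnegative Weitzenböck curvature. In both cases $A=|D|$ and $\kappa=1$.

### Sources of the ideas

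The upper bound in Theorem 1 uses a Bellman function along the Poisson flow, in the style of Nazarov–Treil–Volberg and [CD]. A dual Bellman function for the cotangent inequality, applied to Euclidean Riesz transforms, appears in [BO]. We build ours from Pichorides' function by Marcinkiewicz–Zygmund averaging and a partial Legendre transform. Its orthogonal invariance handles both the connection and the potential.

Theorem 2 uses the quasiconvex envelope from the calculus of variations. For $p<2$ we then use martingales to bound a multiplier from below, as in [GMS]. For $p>2$ the new step is a second variation transverse to the one-dimensional extremals.

Theorem 3 adapts the Brézis–Strauss (obstacle) decomposition. This decomposition recently gave dimension-free weak type bounds [OSS, CJLL, Ou, BHV] and the solution of Iwaniec's conjecture [A+]. I claim no novelty for that method or for the Euclidean case of Theorem 3.

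## 2. The upper bound in Theorem 1

Call $\beta:\mathbb R^N\times\mathbb R^N\to[0,\infty)$ *regular* if it is smooth and convex, has bounded Hessian, vanishes at $0$, and satisfies $\beta(Ou,Ov)=\beta(u,v)$ for all $O\in O(N)$. By this invariance, $\beta$ is well defined on the fibres of $E\oplus E$. We write $\beta'$ for its gradient and $\beta''(\zeta)[w]=\langle\beta''(\zeta)w,w\rangle$. Operators act on pairs componentwise.

**Lemma 4.** *If $\beta$ is regular and $w\in\mathcal D^2$, then $\beta'(w)\in\mathcal D^2$, $\nabla_j\beta'(w)=\beta''(w)\nabla_jw$, and*
$$\mathcal E(\beta'(w),w)\ge\sum_j\int\beta''(w)[\nabla_jw]\,d\mu .$$

*Proof.* Let $C$ bound $\|\beta''\|$. For a unit vector $e\in\mathbb R^N$, let $\pi_e$ be the projection onto $\mathbb Re$ and $\sigma=I-2\pi_e$. Invariance gives
$$\beta'(w)-\beta'(\sigma w)=2\pi_e\beta'(w),\qquad w-\sigma w=2\pi_ew.$$
Since $\beta'$ is monotone and $C$-Lipschitz, it follows that $\langle\pi_e\beta'(w),w\rangle\ge0$ and $|\pi_e\beta'(w)|\le C|\pi_ew|$. Summing over an eigenbasis of $W(x)$, with the eigenvalues as weights, gives
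$$\langle W\beta'(w),w\rangle\ge0,\qquad |W^{1/2}\beta'(w)|\le C|W^{1/2}w|.\tag{3}$$

For $w\in C_c^\infty$ the chain rule holds because $\beta'$ commutes with parallel transport. Hence $\beta'(w)\in C_c^\infty$ has energy at most $C^2\mathcal E(w,w)$.

In general, take $w_k\in C_c^\infty$ with $w_k\to w$ in $\mathcal D^2$ and almost everywhere. Then $\beta'(w_k)$ is bounded in $\mathcal D^2$ and tends to $\beta'(w)$ in $L^2$. Also $\beta''(w_k)\nabla_jw_k\to\beta''(w)\nabla_jw$ in $L^2$. This proves the first two claims, and (3) gives the third. ∎

For $w=(h,k)$ and $\tilde w=(\tilde h,\tilde k)$, put $\omega(w,\tilde w)=\langle h,\tilde k\rangle-\langle\tilde h,k\rangle$.

**Lemma 5.** *Let $1<p\le2$, let $\eta>0$, and let $Q\subset\mathbb R^{2N}$ be compact. There is a regular $\beta$ such that*
$$\beta''(\zeta)[w]+\beta''(\zeta)[\tilde w]\ge2|\omega(w,\tilde w)|\quad\text{for all }\zeta,w,\tilde w,\tag{4}$$
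*and $\beta(u,v)\le K_p\big(|u|^p/p+|v|^q/q\big)+\eta$ on $Q$.*

*Proof.* Pichorides [P] showed that $F(s+it)=\operatorname{Re}(|s|+it)^p$ is subharmonic on $\mathbb C$, and that for some $c_p>0$,
$$c_pF(s+it)\le K_p^p|s|^p-|t|^p.$$
Normalize the invariant measure on $S^{N-1}$ so that $\int|\langle u,e\rangle|^pde=|u|^p$. Define
$$\mathbf F(u+iz)=\frac{c_p}{pK_p^{p-1}}\int F(\langle u,e\rangle+i\langle z,e\rangle)\,de,\qquad B(u,v)=\sup_{z\in\mathbb R^N}\{\langle z,v\rangle+\mathbf F(u+iz)\}.$$
The function $\mathbf F$ is continuous and plurisubharmonic on $\mathbb C^N$. The function $B$ is lower semicontinuous and $O(N)$-invariant. Taking $z=0$ for the lower bound and using Young's inequality for the upper bound, we get
$$0\le B(u,v)\le K_p\big(|u|^p/p+|v|^q/q\big).\tag{5}$$

Let $\zeta=(u,v)$ and $(u(t),v(t))=\zeta+w\cos t+\tilde w\sin t$. Given $z$, put $z(t)=z+h\sin t-\tilde h\cos t$. Then
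$$u(t)+iz(t)=u+iz+(h-i\tilde h)e^{it},$$
and the mean of $\langle z(t),v(t)\rangle$ is $\langle z,v\rangle+\frac12\omega(w,\tilde w)$. Use $z(t)$ as a competitor in $B(u(t),v(t))$, apply plurisubharmonicity, and take the supremum over $z$. This gives
$$\frac1{2\pi}\int_0^{2\pi}B(\zeta+w\cos t+\tilde w\sin t)\,dt\ge B(\zeta)+\tfrac12\omega(w,\tilde w).$$

A radial mollification $B_\delta$ of $B$ satisfies the same inequality. By Taylor's formula and the substitution $\tilde w\mapsto-\tilde w$, it satisfies (4). In particular $B_\delta$ is convex. It is also invariant, hence even, so it is minimal at $0$.

To make the Hessian bounded, let $0<\varepsilon\le\frac12$ and put
$$\beta(\zeta)=\min_{\zeta_1}\Big\{B_\delta(\zeta_1)-B_\delta(0)+\frac{|\zeta-\zeta_1|^2}{2\varepsilon}\Big\}+\varepsilon|\zeta|^2 .$$
The minimizer $\zeta_1=(I+\varepsilon B_\delta')^{-1}\zeta$ depends smoothly on $\zeta$. With $H=B_\delta''(\zeta_1)$, we have $\beta''(\zeta)=H(I+\varepsilon H)^{-1}+2\varepsilon I$. So $\beta$ is regular, and
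$$\beta''(\zeta)[w]=\min_a\big\{H[w-a]+|a|^2/\varepsilon\big\}+2\varepsilon|w|^2 .$$
Since $|\omega(w,\tilde w)|\le|w||\tilde w|$, we have for all $a,\tilde a$
$$\begin{aligned}H[w-a]+H[\tilde w-\tilde a]&\ge2\omega(w-a,\tilde w-\tilde a)\\&\ge2\omega(w,\tilde w)-2\varepsilon(|w|^2+|\tilde w|^2)-\big(1+\tfrac1{2\varepsilon}\big)(|a|^2+|\tilde a|^2).\end{aligned}$$
As $1+\frac1{2\varepsilon}\le\frac1\varepsilon$, the function $\beta$ satisfies (4). Finally $\beta\le B_\delta+\varepsilon|\zeta|^2$, so (5) gives the bound on $Q$ when $\delta$ and $\varepsilon$ are small. ∎

*Proof of the upper bound.* Since $T_X^*=-T_X$, we may assume $p\le2$. By homogeneity we may assume $\|X\|_\infty\le1$.

Let $f,g\in C_c^\infty(E)$. Take $\beta$ from Lemma 5, with $Q$ a ball about $0$ containing all values of $(f,g)$. Put
$$w(y)=(P_yf,P_yg),\qquad I(y)=\int\beta(w(y))\,d\mu.$$
Because $\beta''$ is bounded and continuous, $I$ is nonnegative, bounded, continuous on $[0,\infty)$, and $C^2$ on $(0,\infty)$. Lemma 4, the Cauchy–Schwarz inequality and (4) give
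$$\begin{aligned}I''(y)&=\int\beta''(w)[Aw]\,d\mu+\mathcal E(\beta'(w),w)\\&\ge\int\big(\beta''(w)[Aw]+\beta''(w)[\nabla_Xw]\big)d\mu\ \ge\ 2\int|\omega(Aw,\nabla_Xw)|\,d\mu .\end{aligned}$$
Thus $I$ is convex and bounded, so $I'\le0$. For $0<s<t$,
$$\int_s^t(y-s)I''(y)\,dy=(t-s)I'(t)-I(t)+I(s)\le I(s).$$
Letting $t\to\infty$ and $s\to0$, we obtain from (1)
$$2|\langle T_Xf,g\rangle|\le I(0)\le K_p\Big(\frac{\|f\|_p^p}p+\frac{\|g\|_q^q}q\Big)+\eta\,\mu(\operatorname{supp}f\cup\operatorname{supp}g).$$
Now let $\eta\to0$ and take $\|f\|_p=\|g\|_q=1$. ∎

## 3. The lower bound in Theorem 1

Let $x_0$ be a Lebesgue point of $b$ with $b(x_0)\ne0$. By our choice of $b$, there is a covector $\xi$ with
$$\xi_j:=\xi(X_j(x_0))=b_j(x_0)/|b(x_0)|.$$
In coordinates centred at $x_0$, let $\Phi$ be the linear function with differential $\xi$. Let $e$ be a smooth unit section of $E$ near $x_0$. Fix a real test function $\phi\not\equiv0$, and put $\phi_\delta=c_\delta\phi(\cdot/\delta)$ with $\|\phi_\delta\|_{L^2(\mu)}=1$.

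In the complexification of $E$, consider
$$f_m=\phi_\delta e^{imk\Phi}e\qquad(m\in\mathbb Z).$$
Below, $o(k^s)$ denotes a scalar or a section whose modulus or $L^2$ norm, divided by $k^s$, has $\lim_{\delta\to0}\limsup_{k\to\infty}$ equal to zero.

Let $m\ne0$ and $\lambda=|m|k$. The fields $X_j$ are continuous and have locally bounded divergence, and $W$ is locally integrable. Hence
$$\nabla_jf_m=imk\xi_jf_m+o(k),\qquad\nabla_j^*f_m=-imk\xi_jf_m+o(k),\qquad W^{1/2}f_m=o(k).$$
Since $\sum\xi_j^2=1$, it follows that, uniformly in $v\in\mathcal D$,
$$|\mathcal E(f_m,v)-\lambda^2\langle f_m,v\rangle|\le o(k)\|Av\|_2+o(k^2)\|v\|_2 .$$
For $v=(A+\lambda)^{-1}h$, the left side equals $|\langle(A-\lambda)f_m,h\rangle|$. Therefore $Af_m=\lambda f_m+o(k)$.

For $s>0$,
$$s^2\int_0^\infty(e^{-sy}-e^{-y})^2y\,dy=\frac{(s-1)^2(s^2+4s+1)}{4(s+1)^2}\le(s-1)^2 .$$
By the spectral theorem,
$$\int_0^\infty\|A(P_y-e^{-\lambda y})f_m\|_2^2\,y\,dy\le\|(A/\lambda-1)f_m\|_2^2=o(1).$$
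So in (1) we may replace $P_yf_m$ by $e^{-\lambda y}f_m$, with error $o(1)$. For $m,l\neq0$ this gives
$$\langle T_Xf_m,f_l\rangle=\frac{i(m|l|+|m|l)}{(|m|+|l|)^2}\int\Big(\sum_jb_j\xi_j\Big)\phi_\delta^2\,e^{i(m-l)k\Phi}d\mu+o(1).$$
By the Riemann–Lebesgue lemma and the choice of $x_0$,
$$\langle T_Xf_m,f_l\rangle=\tfrac i2\operatorname{sgn}(m)\,|b(x_0)|\,\mathbf 1_{m=l}+o(1).\tag{6}$$
Formula (6) also holds when $m$ or $l$ is zero. Indeed, $f_0$ is real and independent of $k$, the other $f_m$ tend weakly to $0$ as $k\to\infty$, and $T_X$ is real and skew-adjoint.

Let $F,G$ be real trigonometric polynomials on $\mathbb T$, with normalized measure, and let $\tilde F$ be the conjugate function of $F$. Apply (6) to the real sections $\phi_\delta F(k\Phi)e$ and $\phi_\delta G(k\Phi)e$. Letting $k\to\infty$ and then $\delta\to0$, we get
$$\frac{|b(x_0)|}2\Big|\int_{\mathbb T}\tilde FG\Big|\le\|T_X\|_p\,\|F\|_p\|G\|_q\,\frac{\|\phi\|_p\|\phi\|_q}{\|\phi\|_2^2},$$
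where the norms of $\phi$ are taken with respect to Lebesgue measure. The last quotient tends to $1$ as $\phi$ approaches the indicator of a ball. Taking the supremum over $F$ and $G$ gives $\|T_X\|_p\ge\frac12K_p|X|(x_0)$. This holds for almost every $x_0$, so Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1. The envelope

Let $C=\|R\|_p$, and put $G(w,x)=|w|^p-C^p|x|^p$ on $\mathbb R^n\times\mathbb R$. Let $\mathcal P$ be the space of real finite sums $\sum c_\xi e^{i\xi\cdot s}$ with frequencies $\xi\in\mathbb R^n\setminus\{0\}$. Let $\mathfrak M$ denote the mean value over $\mathbb R^n$. The transform $R$ acts on $\mathcal P$ by the multiplier $i\xi/|\xi|$. Put $Zf=(Rf,f)$ and
$$U(\zeta)=\sup_{f\in\mathcal P}\mathfrak M\,G(\zeta+Zf)\in(-\infty,\infty].$$
Then $U\ge G$. Also, $U$ is lower semicontinuous, positively $p$-homogeneous, and invariant under orthogonal maps of $w$.

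**Lemma 6.** *We have $U(0)=0$. For every $\zeta$ and every $f\in\mathcal P$ that is periodic with respect to a lattice,*
$$\mathfrak M\,U(\zeta+Zf)\le U(\zeta).\tag{7}$$

*Proof.* Let $g\in\mathcal P$, and let $\chi\neq0$ be real with $\hat\chi\in C_c^\infty$. The multiplier is $0$-homogeneous and smooth away from the origin. Hence $R(\chi\,g(k\cdot))-\chi\,(Rg)(k\cdot)\to0$ in $L^p$ as $k\to\infty$. It follows that $\mathfrak M|Rg|^p\le C^p\,\mathfrak M|g|^p$, so $U(0)=0$.

By Lindelöf's theorem, $U$ is the supremum of countably many of the continuous functions $U_j=\mathfrak M\,G(\cdot+Zg_j)$, with $g_j\in\mathcal P$. By monotone convergence, it suffices to prove (7) with $\max_{j\le m}U_j$ in place of $U$ on the left. Partition the period torus of $f$ into measurable sets $Y_1,\dots,Y_m$ such that $U_j(\zeta+Zf)$ attains this maximum on $Y_j$.

Let $\chi_j$ be real trigonometric polynomials on that torus. For large $k$, the function $f_k=f+\sum\chi_j\,g_j(k\cdot)$ lies in $\mathcal P$. Moreover $Zf_k-Zf-\sum\chi_j\,(Zg_j)(k\cdot)\to0$ uniformly. Hence
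$$U(\zeta)\ge\lim_k\mathfrak M\,G(\zeta+Zf_k)=\mathfrak M_s\mathfrak M_t\,G\Big(\zeta+Zf(s)+\sum_j\chi_j(s)Zg_j(t)\Big).$$
The equality follows by comparing frequencies when $G$ is a polynomial, and for our $G$ by uniform approximation on compact sets. Now let $\chi_j\to\mathbf 1_{Y_j}$ boundedly and almost everywhere. ∎

Put $u(r+ix)=U(re_1,x)$, so that $U(w,x)=u(|w|+ix)$. If $f=\varepsilon\sin s_1$, then $Rf=\varepsilon\cos s_1\,e_1$. So (7) and $u(0)=0$ show that $u$ is superharmonic on $\mathbb C$, and in particular locally integrable.

In polar coordinates $u=\rho^p\varphi(\theta)$, and $\varphi''+p^2\varphi$ is a nonpositive measure. Hence $\varphi$ agrees almost everywhere with a Lipschitz function whose derivative has bounded variation and only downward jumps. A superharmonic function is the limit of its averages over small discs, so they agree everywhere. In particular $u$ is finite and continuous.

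Taking $f=\varepsilon\sin s_2$ in (7) gives
$$u(r+ix)\ge\frac1{2\pi}\int_0^{2\pi}u\Big(\sqrt{r^2+\varepsilon^2\cos^2s}+i(x+\varepsilon\sin s)\Big)ds.\tag{8}$$

### 4.2. Rigidity

We know that $C\ge\|R_1\|_p=K_p$. **In §§4.2–4.4 we assume that $C=K_p$ and derive a contradiction.**

Let $\alpha=\pi/(2p)$. Measure $\theta$ from the positive $r$-axis if $p>2$, and from the positive $x$-axis if $p<2$. In both cases $G(re_1,x)$ vanishes on the rays $\theta=\pm\alpha$, so $\varphi(\pm\alpha)\ge0$. Integration by parts gives
$$0\ge\int_{(-\alpha,\alpha)}\cos(p\theta)\,(\varphi''+p^2\varphi)(d\theta)=p\big(\varphi(\alpha)+\varphi(-\alpha)\big)\ge0 .$$
Hence $\varphi''+p^2\varphi=0$ on $(-\alpha,\alpha)$ and $\varphi(\pm\alpha)=0$. Therefore
$$u=c\,\rho^p\cos p\theta\qquad(|\theta|\le\alpha).\tag{9}$$

If $p>2$, then $c\ge G(e_1,0)=1$.

If $p<2$, then $\varphi\ge|\sin\theta|^p-K_p^p|\cos\theta|^p$, with equality at $\alpha$, where the right side has positive derivative. So $-pc=\varphi'(\alpha-)\ge\varphi'(\alpha+)>0$, and $c<0$.

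### 4.3. The case $p<2$

At a point with $r>0$ near which $u$ is smooth, (8) implies $u_r/r+u_{xx}\le0$. By (9), $u=-|c|\operatorname{Re}(x+ir)^p$ for $x+ir=\rho e^{i\theta}$ and $0<\theta<\alpha$. There
$$\frac{u_r}r+u_{xx}=|c|\,p\,\rho^{p-2}\Big(\frac{\sin((p-1)\theta)}{\sin\theta}-(p-1)\cos((p-2)\theta)\Big).$$
This is positive, because $\sin((p-1)\theta)>(p-1)\sin\theta$. We have reached a contradiction.

### 4.4. The case $p>2$

By (9), $U(w,x)=c\operatorname{Re}(|w|+ix)^p$ with $c>0$ on the open cone $|x|<|w|\tan\alpha$. We show that this is incompatible with (7).

*Step 1: the second variation.* Let $z$ and $\psi$ be holomorphic polynomials with $z(0)=1$ and $\psi(0)=0$. Suppose that $z$ maps the closed unit disc into the open sector $|\arg z|<\alpha$. Regard both as functions of $s_1$ by evaluating at $e^{is_1}$, and put $J=-i\partial_{s_1}$.

For $f=\operatorname{Im}z$ we have $(e_1,0)+Zf=(\operatorname{Re}z\;e_1,\operatorname{Im}z)$. The mean of $\operatorname{Re}z^p$ is $1$, so equality holds in (7) at $\zeta=(e_1,0)$.

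For $\eta>0$, let $g=\operatorname{Re}(J\psi)\cos(\eta s_2)$. By (7), the function $t\mapsto\mathfrak M\,U(\zeta+Z(f+tg))$ has a maximum at $t=0$. For small $t$ the argument of $U$ stays in the cone. Differentiating twice gives
$$\mathfrak M\Big[(p-1)\operatorname{Re}\big(z^{p-2}(R_1g+ig)^2\big)+\frac{\operatorname{Re}z^{p-1}}{\operatorname{Re}z}(R_2g)^2\Big]\le0.\tag{10}$$
Expanding the multipliers as $\eta\to0$, we find
$$\begin{aligned}R_1g+ig&=\Big(iJ\psi-\frac{\eta^2}2\operatorname{Re}(iJ^{-1}\psi)+O(\eta^4)\Big)\cos\eta s_2,\\ R_2g&=-\big(\eta\operatorname{Re}\psi+O(\eta^3)\big)\sin\eta s_2 .\end{aligned}$$
The term of order $\eta^0$ in (10) vanishes, because $z^{p-2}(J\psi)^2$ is holomorphic and vanishes at the origin.

Let $\Theta$ be holomorphic with $\Theta'=(p-1)z^{p-2}\psi'$. The term of order $\eta^2$ gives
$$\int_{\mathbb T}\frac{\operatorname{Re}z^{p-1}}{\operatorname{Re}z}(\operatorname{Re}\psi)^2\le\int_{\mathbb T}\operatorname{Re}(iJ\Theta)\operatorname{Re}(iJ^{-1}\psi)=\int_{\mathbb T}\operatorname{Re}\Theta\,\operatorname{Re}\psi,\tag{11}$$
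where the last step is an integration by parts. By Taylor approximation, (11) remains true when $z$ and $\psi$ are holomorphic near the closed disc and satisfy the same conditions.

*Step 2: power functions.* Let $\sigma>1$, $\nu=p-2+2\sigma$, and $\theta_\sigma=\pi/(2\nu)<\alpha$. For $0<\theta<\theta_\sigma$ and $0<t<1$, apply (11) to
$$z=\Big(\frac{1+te^{is}}{1-te^{is}}\Big)^{2\theta/\pi},\qquad\psi=z^\sigma-1,\qquad\Theta=\frac{(p-1)\sigma}{p-2+\sigma}\,z^{p-2+\sigma}.$$
The integrands at the two ends of (11) are $O(1+|z|^\nu)$, and $|z|\le(4/|1-e^{is}|)^{2\theta/\pi}$. Since $2\theta\nu/\pi<1$, dominated convergence lets us pass to $t=1$.

At $t=1$ we have $z=\rho e^{\pm i\theta}$ with $\rho=|\cot(s/2)|^{2\theta/\pi}$. Separating the terms of highest degree in (11), we get
$$\cos(\sigma\theta)\Big[\frac{\cos((p-1)\theta)\cos\sigma\theta}{\cos\theta}-\frac{(p-1)\sigma}{p-2+\sigma}\cos((p-2+\sigma)\theta)\Big]\int_{\mathbb T}\rho^\nu\le C_{p,\sigma}\int_{\mathbb T}(1+\rho^{\nu-\sigma}).$$
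As $\theta\uparrow\theta_\sigma$, the integral on the left tends to infinity and the right side stays bounded. Since $\cos(\sigma\theta_\sigma)>0$, the bracket is nonpositive at $\theta=\theta_\sigma$.

At that angle, $\cos((p-1)\theta)=\sin((2\sigma-1)\theta)$ and $\cos((p-2+\sigma)\theta)=\sin\sigma\theta$. We have thus shown that
$$Q(\sigma,\theta_\sigma)\le1\quad\text{for all }\sigma>1,\qquad\text{where}\quad Q(\sigma,\theta)=\frac{(p-2+\sigma)\sin((2\sigma-1)\theta)\cot\sigma\theta}{(p-1)\,\sigma\cos\theta}.\tag{12}$$

*Step 3: the contradiction.* We have $Q(1,\theta)=1$ for all $\theta$. Put $\tau=1/p<\frac12$. Then
$$\begin{aligned}\frac d{d\sigma}\Big|_{\sigma=1}\log Q(\sigma,\theta_\sigma)&=\frac1{p-1}-1+2\alpha\cot2\alpha=\tau\Big(\pi\cot\pi\tau-\frac1\tau+\frac1{1-\tau}\Big)\\&=\tau\sum_{k\ge1}\Big(\frac1{k+\tau}-\frac1{k+1-\tau}\Big)>0,\end{aligned}$$
by the partial fraction expansion of the cotangent. So (12) fails for $\sigma$ slightly larger than $1$. This proves that $C>K_p$ for all $p\ne2$.

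### 4.5. The explicit bound for $p<2$

We return to the general $C$ of §4.1. Let $v(x,t)=u(\sqrt t+ix)$ for $t\ge0$. By (8), $v(x,t)$ is at least the mean over $s$ of $v(x+\varepsilon\sin s,\,t+\varepsilon^2\cos^2s)$. This inequality passes to mollifications $v_\delta$ that use only forward shifts in $t$. Taylor's formula then gives $(\partial_t+\frac12\partial_x^2)v_\delta\le0$.

Let $\mathsf B$ be standard Brownian motion and $\tau$ a bounded stopping time. The function $v_\delta$ and its derivatives grow polynomially, so Itô's formula gives $\mathbb E\,v_\delta(\mathsf B_\tau,\tau)\le v_\delta(0,0)$. Let $\delta\to0$, and use $U\ge G$ and $U(0)=0$. We obtain
$$\|\tau^{1/2}\|_p\le C\|\mathsf B_\tau\|_p .$$
Davis [D] proved that for $1<p<2$ the best constant in this inequality is $1/a_p$. So $C\ge1/a_p$.

Finally, $D_p(0)=2^{p/2}\sqrt\pi/\Gamma(\frac{1-p}2)$ and $D_1(x)=xe^{-x^2/4}$. Hence $a_p\sim\sqrt{\pi/2}\,(p-1)$ as $p\downarrow1$, while $K_p\sim\frac2{\pi(p-1)}$. This proves Theorem 2. ∎

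## 5. Proof of Theorem 3

We may assume $\kappa=1$. The case $p=2$ is (2).

*Two preliminary facts.* Apply Lemma 4 to the regular function $\beta_\varepsilon(u)=\sqrt{|u|^2+\varepsilon^2}-\varepsilon$, which depends only on the first variable.

First, $\int\beta_\varepsilon(e^{tL}f)\,d\mu$ is nonincreasing in $t$. So $e^{tL}$ is an $L^1$ contraction. By subordination, so are $P_y$ and $(I+tA)^{-1}$.

Second, let $v\in\mathcal D$. As $\varepsilon\to0$, we have $\varepsilon\beta_\varepsilon'(v)\to0$ and $\nabla_j(\varepsilon\beta'_\varepsilon(v))\to\mathbf 1_{\{v=0\}}\nabla_jv$ in $L^2$. Since $\nabla_j$ is closable, the last limit is zero. So $Dv=0$ almost everywhere on $\{v=0\}$.

*The decomposition.* We use [Br, Proposition 2.17]: if $A$ is maximal monotone, and a proper convex lower semicontinuous functional $\mathcal N$ is not increased by any resolvent $(I+tA)^{-1}$, then $A+\partial\mathcal N$ is maximal monotone. Apply this on $L^2$ with $\mathcal N=\|\cdot\|_1$. For $f\in L^2$ and $\varepsilon>0$, we obtain
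$$f=(A+\varepsilon)v+g,$$
where $v\in\mathcal D\cap L^1$, $g\in L^2$, $|g|\le1$, and $g=v/|v|$ on $\Omega=\{v\ne0\}$. In particular $\mu(\Omega)<\infty$.

Let $h\in L^2$ satisfy $|h|\le1$ and $h=g$ on $\Omega$. Then $\langle v-P_yv,h\rangle\ge\|v\|_1-\|P_yv\|_1\ge0$. Dividing by $y$ and letting $y\to0$ gives $\langle Av,h\rangle\ge0$, hence $\langle f-g,h\rangle\ge0$. Choose $h$ to be the unit vector opposite to $f-g$ on sets of finite measure exhausting $\Omega^c\cap\{f\ne g\}$, and zero on the rest of $\Omega^c$. This gives
$$\int_{\Omega^c}|f-g|\le\int_\Omega(|f|-1).\tag{13}$$

*The case $p<2$.* For $a,b\ge0$, consider the Burkholder–Šverák function (see [BM])
$$\Lambda(a,b)=\begin{cases}a^2-b^2,&a+b\le1,\\2a-1,&a+b>1.\end{cases}$$
It is $2$-Lipschitz in $a$, and it satisfies $|\Lambda|\le(a+b)^2$ and $2a-1\le\Lambda\le\min(a^2,2a)$. Also $\Lambda\ge a^2-b^2$ when $a\le1$.

The operator $S=D(A+\varepsilon)^{-1}$ is an $L^2$ contraction, and $Sf=Dv+Sg=Sg$ on $\Omega^c$. By (13),
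$$\int\Lambda(|f|,|Sf|)\ge\int_\Omega(2|f|-1)+\int_{\Omega^c}\big(|g|^2-|Sg|^2-2|f-g|\big)\ge\|g\|_2^2-\|Sg\|_2^2\ge0 .$$

Let $f\in L^2\cap L^p$. Apply this inequality to $f/t$ and integrate against $t^{p-1}dt$. Fubini's theorem applies because $\Lambda\le\min(a^2,2a)$. A direct computation gives
$$\int_0^\infty t^{p-1}\Lambda(a/t,b/t)\,dt=\frac2{p(2-p)}\big((p^*-1)a-b\big)(a+b)^{p-1}.$$
Burkholder's elementary inequality [Bu] states that
$$b^p-(p^*-1)^pa^p\le p(1-1/p^*)^{p-1}\big(b-(p^*-1)a\big)(a+b)^{p-1}.$$
Together these yield $\|Sf\|_p\le(p^*-1)\|f\|_p$. As $\varepsilon\to0$, $Sf\to DA^{-1}f$ in $L^2$, and Fatou's lemma completes this case.

*The case $p>2$.* Put $\mathcal R=DA^{-1}$. By hypothesis $\mathcal R$ commutes with $P_y$, and hence so does $\mathcal R^*$. Therefore $\mathcal R^*$ commutes with $A$ and vanishes on $\ker A$. For $u\in C_c^\infty$ and $v\in\mathcal D$,
$$\langle Du,v\rangle=\langle\mathcal RAu,v\rangle=\langle u,\mathcal R^*Av\rangle .$$
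So on $\mathcal D$ the operator $\mathcal R^*A$ equals the formal adjoint $D^\dagger$ of $D$. This is again a first order operator satisfying (2), and $\mathcal R^*=D^\dagger A^{-1}$. The previous case, applied on $L^q$, and duality finish the proof. ∎

## References

[A+] A. Agazzi, K. Astala, R. Bañuelos, et al., *Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling–Ahlfors transform*, arXiv:2609.28311.

[BM] A. Baernstein II, S. Montgomery-Smith, *Some conjectures about integral means of $\partial f$ and $\bar\partial f$*, arXiv:math/9709215.

[B10] R. Bañuelos, *The foundational inequalities of D. L. Burkholder and some of their ramifications*, Illinois J. Math. 54 (2010).

[B26] R. Bañuelos, *Cotlar martingale transforms and related singular integrals*, arXiv:2604.09365.

[BBC] R. Bañuelos, F. Baudoin, L. Chen, *Gundy–Varopoulos martingale transforms and their projection operators on manifolds and vector bundles*, Math. Ann. 378 (2020), 359–388. Theorem numbers refer to arXiv:1802.02410.

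[BBCS] R. Bañuelos, F. Baudoin, L. Chen, Y. Sire, *Multiplier theorems via martingale transforms*, J. Funct. Anal. 281 (2021); arXiv:2003.02077.

[BHV] R. Bañuelos, M. Hormozi, A. Volberg, *The Brézis–Strauss decomposition and its applications*, arXiv:2612.06870.

[BO] R. Bañuelos, A. Osękowski, *A dual approach to $L^p$ estimates for orthogonal martingales satisfying the differential subordination*, arXiv:2611.00932.

[BW] R. Bañuelos, G. Wang, *Sharp inequalities for martingales with applications to the Beurling–Ahlfors and Riesz transforms*, Duke Math. J. 80 (1995), 575–600.

[Br] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[Bu] D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988), 75–94.

[CD] A. Carbonaro, O. Dragičević, *Bellman function and linear dimension-free estimates in a theorem of Bakry*, J. Funct. Anal. 265 (2013), 1085–1104.

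[CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.

[D] B. Davis, *On the $L^p$ norms of stochastic integrals and other martingales*, Duke Math. J. 43 (1976), 697–704.

[GMS] S. Geiss, S. Montgomery-Smith, E. Saksman, *On singular integral and martingale transforms*, Trans. Amer. Math. Soc. 362 (2010), 553–575.

[IM] T. Iwaniec, G. Martin, *Riesz transforms and related singular integrals*, J. Reine Angew. Math. 473 (1996), 25–57.

[Ou] E. M. Ouhabaz, *Weak type (1,1) estimates for Riesz transforms of elliptic operators and magnetic Schrödinger operators*, arXiv:2610.19469.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[P] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.
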